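# Short and driven chaotic strings at infinite time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that the self energy of weakly coupled Chebyshev maps is $\sqrt a$ times a log-periodic function of the coupling $a$, and that very short strings already show the function of a long one. We prove this for infinite time averages of deterministic lattices in which every coupled site has a freely iterated neighbour. The result covers the open strings of lengths 3 and 4, and closed strings of any length driven arbitrarily weakly by two free Chebyshev maps. For every sufficiently small coupling there is a unique invariant density, it describes almost every orbit, and the self energy is an explicit Bessel series up to $O(a^{11/20})$. For driven closed strings the series is the same for all lengths $L\ge3$ and different for $L=2$.

## I. Introduction

The ergodic theory of coupled map lattices [1] is well developed when the local maps are uniformly expanding [2]. Much less is known when they have critical points. Stable orbits can then appear at weak coupling [5,7], and even the existence of time averages is in question.

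Beck's chaotic strings [3] are lattices of this kind, built from Chebyshev maps. Their self energy is observed to behave like $\sqrt a\,f(\ln a)$ with a periodic function $f$, the fine structure. Groote and Beck [4] derived this form by first-order perturbation theory. Groote and Veermäe [5] found numerically that the closed string of length 3 and the open string of length 4 have the fine structure of a long string, while the closed string of length 2 does not. Groote, Veermäe and Beck [6] added the open string of length 3, correcting Ref. [5], and developed a renormalization description. These analyses assume ergodicity and treat the neighbours of a site as uncoupled maps, with no error bounds at large times.

The nearest rigorous results concern a single quadratic map. Its averages show square-root behaviour along selected parameters [8]. If it is forced by a chaotic map, positive Lyapunov exponents and invariant densities are known from the work of Viana, Alves and their successors [9–11]. In those systems the driving map expands faster than the driven one.

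In this note we prove the scaling law for infinite time averages, with no noise and no exceptional small couplings. The number of mutually coupled maps is arbitrary, and the driving maps are the same Chebyshev map as the driven ones. As in Ref. [9], we follow curves and bound their returns to the critical point. The main new step shows that the neighbours of a site cannot cancel the influence of a free site.

## II. Strings with free sites

Let $T_k$ be the Chebyshev polynomials, let $T(x)=T_2(x)=2x^2-1$, and let $\Gamma$ be a stochastic matrix on a finite set of sites. We consider
$$x_i^{n+1}=(1-a)T(x_i^n)+a\sum_j\Gamma_{ij}T(x_j^n),\qquad x_i^n\in[-1,1].\tag{1}$$
We write this as $x^{n+1}=F(x^n)=A\,T(x^n)$ with $A=(1-a)I+a\Gamma$. The transfer operator of $F$ on densities is $P$. For $a=0$ the density $\rho_0(x)=\prod_j\big(\pi\sqrt{1-x_j^2}\big)^{-1}$ is invariant.

Each site is assumed to be either *free* ($\Gamma_{ii}=1$) or *coupled* ($\Gamma_{ii}=0$). A site $j\ne i$ is a neighbour of $i$ if $\Gamma_{ij}>0$. We call the lattice *driven* if every coupled site

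1. has a free neighbour,
2. has at most two coupled neighbours, and
3. reaches at least two free sites through chains of neighbours.

The open 2A-strings of Ref. [5] have free ends and $\Gamma_{i,i\pm1}=1/2$ at the inner sites. They are driven for $L=3$ and $L=4$.

The *driven closed string* is a ring of $L\ge2$ sites together with two free sites. Each ring site gives weight $(1-\gamma)/2$ to each of its ring neighbours and $\gamma/2$ to each free site, where $0<\gamma<1$. For $L=2$ the two ring weights add. Setting $\gamma=0$ gives the usual closed 2A-string.

## III. Fine structure of the self energy

Let $y$ have density $\rho_0$, write $T^r$ for the $r$-th iterate of $T$, and put
$$w(x)=\sum_{r\ge0}4^{-r}\big(1-T^r(x)\big),\qquad W_i=\sum_j\Gamma_{ij}\,w(y_j),$$
$$\Phi_i(a)=-\frac12\sum_{n\in\mathbb Z}\mathbb E\Big[\sqrt{2W_i}\;J_1\big(2^n\sqrt{2aW_i}\big)\Big].\tag{2}$$
The function $w$ goes back to Ref. [4]. The Bessel function satisfies $|J_1(z)|\le C\min(z,z^{-1/2})$, so the series converges. Clearly $\Phi_i(4a)=\Phi_i(a)$.

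**Theorem.** *For every driven lattice there is $a_0>0$ such that the following holds for all $0<a\le a_0$.*

*(i) $F$ has a unique invariant probability density $\rho_a$, and $P^n\rho\to\rho_a$ in $L^1$ for every probability density $\rho$.*

*(ii) Lebesgue almost every orbit is equidistributed according to $\rho_a$, and all its Lyapunov exponents exceed $1/2$.*

*(iii) For almost every orbit, every coupled site $i$ and every $k\ge1$,*
$$\lim_{N\to\infty}\frac1N\sum_{n<N}T_k(x_i^n)=\sqrt a\,\Phi_i(k^2a)+O(ka^{11/20}).\tag{3}$$

The self energy is the average of $V(x)=x-\frac23x^3=\frac12T_1-\frac16T_3$. At site $i$ it therefore equals $\sqrt a\,f_i(\ln a)+O(a^{11/20})$, where
$$f_i(\ln a)=\tfrac12\Phi_i(a)-\tfrac16\Phi_i(9a).\tag{4}$$

Sections IV–VIII contain the proof, and Section IX compares the different strings. Throughout, $a$ is sufficiently small, and constants $C,c>0$ depend only on $\Gamma$. The symbol $\asymp$ means equality up to such constants. We set
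$$\ell=\ln\frac1a,\quad \beta=\frac47,\quad \delta=a\ell,\quad s=\ell\,\delta^\beta,\quad \kappa=a^{1/1000},\quad\lambda=0.555 .$$
Note that $4^{\beta-1}<0.553$ and $\lambda<5/9$.

We use three elementary facts. For $u,v\in[-1,1]$,
$$|\arccos u-\arccos v|\le\pi\min\Big(|u-v|^{1/2},\frac{|u-v|}{\sqrt{1-v^2}}\Big).\tag{5}$$
Since $|T'|\le4$,
$$|x_j^{n+r}-T^r(x_j^n)|\le a4^r.\tag{6}$$
Finally, fix $i$ and $n$. Put $\eta_r=\sum_j\Gamma_{ij}T(x_j^{n+r-1})$, $\varepsilon_1=1+x_i^{n+1}$, and $\varepsilon_r=1-x_i^{n+r}$ for $r\ge2$. Then Eq. (1) reads
$$\varepsilon_1=2(1-a)(x_i^n)^2+a(1+\eta_1),\qquad \varepsilon_r=(1-a)(4\varepsilon_{r-1}-2\varepsilon_{r-1}^2)+a(1-\eta_r).\tag{7}$$

## IV. Densities away from the critical point

In this section and the next, the lattice need not be driven. Put
$$m(x)=(1-x^2+\delta)^\beta,\qquad \|v\|_x=\max_j\frac{|v_j|}{m(x_j)},\qquad D(x)=\sum_j\ln^+\frac{4s}{|x_j|}.$$

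**Lemma 1.** *If $\|DF(x)v\|_{F(x)}\le1$, then*
$$\frac{|v_j|}{m(x_j)}\le(1+o(1))\Big(4^{\beta-1}|x_j|^{2\beta-1}+\frac{\delta^\beta}{|x_j|}\Big).$$
*The right side is below $0.553$ if $|x_j|\ge s$. In all cases $\|v\|_x\le\lambda e^{D(x)}$.*

*Proof.* We have $A^{-1}=I+O(a)$, $F(x)=T(x)+O(a)$ and $a=o(\delta)$. Hence $4|x_jv_j|\le(1+o(1))\,m(T(x_j))$. Now $m(T(x))=(4x^2(1-x^2)+\delta)^\beta$. This is at most $(4x^2)^\beta m(x)$ for $|x|\ge\frac12$. For $|x|\le\frac12$ it is at most $(4x^2)^\beta m(x)+\delta^\beta$, and there $m(x)\ge\frac14$. The last two claims follow from $\delta^\beta=s/\ell$. ∎

Let $\mathcal L$ be the space of Lipschitz functions with compact support in the open cube, with the norm
$$\|\rho\|=\|\rho\|_1+\sum_j\int m(x_j)|\partial_j\rho|\,dx.$$
Let $\xi(x)$ be $0$ for $|x|\le s$, be $1$ for $|x|\ge2s$, and be linear in between. Put $\chi(x)=\prod_j\xi(x_j)$ and $K\rho=P(\chi\rho)$. Then $K$ preserves $\mathcal L$. The next lemma follows the method of Lasota–Yorke and Keller–Liverani [12].

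**Lemma 2.** *For $\rho\in\mathcal L$:*

*(a) The integral of $|\rho|$ over $\{\min_j|x_j|\le2s\}$ is at most $Cs\|\rho\|$. In particular $\|P\rho-K\rho\|_1\le Cs\|\rho\|$.*

*(b) $\|K\rho\|\le\lambda\|\rho\|+C\|\rho\|_1$.*

*(c) If $\int\rho=0$, then $\|P^n\rho\|_1\le C\big((5/9)^n+ns\big)\|\rho\|$.*

*Proof.* On $[-\frac12,\frac12]$ each one-dimensional marginal of $|\rho|$ has integral and variation at most $C\|\rho\|$. It is therefore bounded there by $C\|\rho\|$, which gives (a).

Each inverse branch contributes $\chi\rho/|\det DF|$ to $K\rho$, and $\det DF=\det A\prod_j4x_j$. The derivative of this contribution in the direction $DF(x)v$ is
$$|\det DF|^{-1}\Big(v\cdot\nabla(\chi\rho)-\chi\rho\sum_j\frac{v_j}{x_j}\Big).\tag{8}$$
Take the supremum over $\|DF(x)v\|_{F(x)}\le1$ and integrate. By Lemma 1 and $|\xi'(x)|\le2/|x|$,
$$\|K\rho\|\le\|\rho\|_1+0.553\|\rho\|+C\sum_j\int_{|x_j|\ge s}|\rho|\big(|x_j|^{2\beta-2}+\delta^\beta x_j^{-2}\big)dx .$$
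The region $|x_j|\le\epsilon$ contributes at most $C(\epsilon^{2\beta-1}+1/\ell)\|\rho\|$, and the rest at most $C_\epsilon\|\rho\|_1$. A small fixed $\epsilon$ gives (b).

Let $P_0$ be the transfer operator of the uncoupled map. We claim that
$$\Big\|P_0^n\rho-\rho_0\int\rho\Big\|_1\le C\lambda^n\|\rho\|.\tag{9}$$
Integrating $|\rho|\,\partial_j[x_j(1-x_j^2)^\beta]$ by parts gives $\int|\rho|(1-x_j^2)^{\beta-1}\le C\|\rho\|$. With $x_j=\cos\theta_j$, the angular density $g=\rho\prod_j\sin\theta_j$ therefore satisfies
$$\int\big(|\partial_{\theta_j}g|\sin^{2\beta-1}\theta_j+|g|\sin^{2\beta-2}\theta_j\big)d\theta\le C\|\rho\|.$$
Divide $[0,\pi]$ into $2^n$ equal intervals and average $g$ over them in the variable $\theta_j$. This changes $g$ by at most $C2^{-n(2-2\beta)}\|\rho\|$ in $L^1$: the first term controls the inner intervals and the second the two outer ones. After averaging in every variable, $P_0^n$ maps the result to $\rho_0\int\rho$. This proves Eq. (9).

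Next, $K\rho$ is the image under $A$ of $P_0(\chi\rho)$. The proof of (b) shows that $\|P_0(\chi\rho)\|\le C\|\rho\|$. Since $A=I+O(a)$ and $m\ge\delta^\beta$,
$$\|K\rho-P_0\rho\|_1\le C(a\delta^{-\beta}+s)\|\rho\|=o(1)\|\rho\|.$$
For fixed $j$ this gives $\|K^j\rho\|_1\le|\int\rho|+(C\lambda^j+o(1))\|\rho\|$. Insert this into the iterate of (b). For a large fixed $r$ and small $a$,
$$\|K^r\rho\|\le(Cr\lambda^r+o(1))\|\rho\|+C\Big|\int\rho\Big|\le(5/9)^r\|\rho\|+C\Big|\int\rho\Big| .$$
By (a) and (b), $\|P^j\rho-K^j\rho\|_1\le Cjs\|\rho\|$. If $\int\rho=0$, the same bound holds for $|\int K^j\rho|$. Iterating the last display now gives (c). ∎

## V. The first iterations

Choose an integer $M$ with $2^M\asymp a^{-2/9}$, and put $\Delta=a4^M\asymp a^{5/9}$. The classes of extrema, the local model $\cos\sqrt{u^2+b^2}$ and its relation to $J_1$ used below come from Ref. [6]. We supply error bounds and keep the full distribution of $W_i$.

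**Lemma 3.** *If $x^0$ has density $\rho_0$ and $i$ is coupled, then*
$$\mathbb E\,T_k(x_i^{3M})=\sqrt a\,\Phi_i(k^2a)+O(k\Delta\ell).$$

*Proof. Step 1: the last $2M$ iterations.* The density $P\rho_0$ is the image of $\rho_0$ under $A$. Where all $1-x_j^2\ge Ca$, its ratio to $\rho_0$ is $1+O(\sum_ja/(1-x_j^2))$. The remaining set has $\rho_0$-mass $O(\sqrt a)$. Hence $\|P^n\rho_0-\rho_0\|_1\le Cn\sqrt a$.

By Eq. (5), for $n\le3M$ the mean of $|\arccos x_i^{n+1}-\arccos T(x_i^n)|$ is therefore $O(a\ell)$. Telescoping over $M\le n<3M$ gives
$$\mathbb E\,T_k(x_i^{3M})=\mathbb E\,T_\omega(x_i^M)+O(k\Delta\ell),\qquad\omega=k4^M .$$

*Step 2: one extremum.* Fix $x_j^0$ for $j\neq i$ and write $x_i^0=\cos\theta$. Put $2^M\theta=\pi p+u$ with $0\le p<2^{M+1}$ and $|u|\le\pi/2$. By Eq. (6), $x_i^M-\cos2^M\theta$ is a trigonometric polynomial of degree at most $2^M$ bounded by $\Delta$. By Bernstein's inequality its $u$-derivative is also bounded by $\Delta$.

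It follows that $Q(u)=\arccos^2((-1)^px_i^M)$ satisfies $Q'=2u+O(\Delta)$ and $b^2:=Q(0)=O(\Delta)$. For $|u|\ge C\Delta$, the variable $U=\operatorname{sign}(u)\sqrt{Q-b^2}$ satisfies $U=u+O(\Delta)$ and $U'=1+O(\Delta/|u|)$. Since $\omega$ is even,
$$\int_{-\pi/2}^{\pi/2}T_\omega(x_i^M)\,du=\int_{-\pi/2}^{\pi/2}\cos\big(\omega\sqrt{U^2+b^2}\big)dU+O(\Delta\ell).$$
Substitute $v=\sqrt{U^2+b^2}$ and subtract $2\int_0^{\pi/2}\cos\omega v\,dv=0$. Up to $O(b^2)$, the last integral becomes
$$2\int_0^\infty\cos(\omega v)\Big(\frac{v\,1_{v>b}}{\sqrt{v^2-b^2}}-1\Big)dv=-\pi bJ_1(\omega b).$$
This identity is the $\omega$-derivative of the Mehler–Sonine formula $\int_b^\infty\sin(\omega v)(v^2-b^2)^{-1/2}dv=\frac\pi2J_0(\omega b)$, after subtraction of $\int_0^\infty\sin(\omega v)\,dv/v=\pi/2$. Thus
$$\mathbb E\,T_\omega(x_i^M)=-2^{-M-1}\sum_p\mathbb E\big[b_pJ_1(\omega b_p)\big]+O(\Delta\ell).$$

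*Step 3: the sum over extrema.* For $0\le r<M$ there are $2^{M-r}$ indices $p$ that are odd multiples of $2^r$. For such $p$ and $u=0$, the uncoupled orbit passes through $0$ at time $n=M-r-1$. Equations (6) and (7) then give
$$1-\cos b_p=\varepsilon_{r+1}=a4^r\sum_j\Gamma_{ij}\,w\big(-T^{n+1}(x_j^0)\big)+O(a+\Delta^2).$$
The sum over $j$ has the law of $W_i$. As $\Delta^2\le a$, we obtain $b_p^2=4^rB^2+O(a)$, where $B$ has the law of $\sqrt{2aW_i}$.

The derivative of $bJ_1(\omega b)$ with respect to $b^2$ is $\frac\omega2J_0(\omega b)$. Hence the error $O(a)$ costs $O(k\Delta)$. The two remaining indices $p$ contribute $O(2^{-M}\Delta^{1/4}\omega^{-1/2})=O(a^{7/12})$. Altogether,
$$\mathbb E\,T_\omega(x_i^M)=-\frac12\sum_{n=2M}^{3M-1}\mathbb E\big[BJ_1(k2^nB)\big]+O(k\Delta\ell).$$
The missing terms with $n<2M$ sum to $O(k\Delta)$. Those with $n\ge3M$ sum to $O(a^{1/4}2^{-3M/2})=O(a^{7/12})$. ∎

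## VI. Curves swept out by a free site

From now on the lattice is driven. Fix a coupled site $i$ and a free neighbour, which we label $*$. Fix all initial values except $x_*^0=\cos\vartheta$, and let $\vartheta$ be uniform on $[0,2\pi)$. We regard $x^n$ as an entire function of $t=2^n\vartheta$, so that $x_*^n=\cos t$. By Bernstein's inequality, all $t$-derivatives of $x_j^n$ are bounded by 1 on the real axis.

Let $\mathcal F_n$ be generated by the other initial values and by the dyadic interval of length $2\pi2^{-n}$ containing $\vartheta$. Given $\mathcal F_n$, the variable $t$ is uniform on an interval $I$ of length $2\pi$.

**Lemma 4.** *There is a constant $\sigma<1$ such that:*

*(a) $|x_j^n(t)|\le\cosh(\operatorname{Im}t)$ for all $j$. For $j\ne*$ and real $t$, $|dx_j^n/dt|\le\sigma\sqrt{1-(x_j^n)^2}$.*

*(b) For $n\ge\ell$ and $y>0$, $\ \mathbb P\big(|x_i^n|<e^{-y}\mid\mathcal F_n\big)\le C\ell^2e^{-cy/\ell^2}$.*

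*Proof.* Let $h_j$ be the probability that the Markov chain $\Gamma$ started at $j$ is absorbed at $*$. Then $Ah=h$. Condition 3 gives $\sigma^2:=\max_{j\ne*}h_j<1$.

The function $G(z)=(|z-1|+|z+1|)/2$ is convex and satisfies $G(\cos t)=\cosh(\operatorname{Im}t)$. Hence $|z|\le G(z)$ and $G(T(z))=T(G(z))$, and so
$$G(x_j^{n+1})\le\sum_lA_{jl}\,T(G(x_l^n)).\tag{10}$$
For $u\ge0$ and $0\le h\le1$ we have $T(1+hu)-1\le h\,(T(1+u)-1)$. Induction therefore gives
$$G(x_j^n)-1\le h_j\big(\cosh(\operatorname{Im}t)-1\big).\tag{11}$$
This proves the first bound in (a). Where $|x_j^n|<1$, the second follows by expanding Eq. (11) to second order in $\operatorname{Im}t$. Where $|x_j^n|=1$, the derivative vanishes.

For (b) we take a lower bound from the complex plane, an idea due to Herman and to Sorets and Spencer [13]. Let $\operatorname{Im}t=R=\ell^2$ at time $n$, and put $q_k=\max_{j\ne*}G(x_j^k)/G(x_*^k)$. Equation (11) gives $q_k\le(1+\sigma^2)/2$ for $n-k\le\log_2R-1$. In this range Eq. (10) gives
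$$q_{k+1}\le q_k^2+a\le\max(q_k^{3/2},2a).$$
Because $(3/2)^{\log_2R}/\ell\to\infty$, we get $q_{n-1}\le2a$. Consequently
$$|x_i^n|\ge a\Gamma_{i*}\sinh R-4a^2\cosh R\ge1 .$$

We now use Cartan's minimum modulus theorem [14]. If $g$ is analytic for $|z|\le12R$, with $|g(0)|\ge1$ and $|g|\le e^{CR}$, then for $0<\epsilon<\frac12$ one has $\ln|g|\ge-C'R\ln(1/\epsilon)$ on $|z|\le2R$, outside discs whose radii sum to at most $8\epsilon R$. Apply this to $x_i^n$, with the centre at height $R$ above the midpoint of $I$. This yields (b). ∎

We call the time $n$ *flat* if $|x_i^n|\le a^{0.56}$ on all of $I$. This event belongs to $\mathcal F_n$.

**Lemma 5.** *If $n\ge\ell$ is not flat, then $\mathbb P(|x_i^n|\le4s\mid\mathcal F_n)\le\kappa$.*

*Proof.* Choose $r$ with $2^r\asymp a^{-1/6}$. Write $g(t)=x_i^{n-r}=\cos\psi(t)$ with $\psi\in[0,\pi]$, still as a function of $t=2^n\vartheta$. Since $|g^{(6)}|\le2^{-6r}$, on $I$ the function $g$ is within $Ca$ of a polynomial of degree five. By Eq. (6), $x_i^n=\cos(2^r\psi)+o(s)$. By Lemma 4(a), $2^r\psi$ varies by at most $2\pi$ on $I$.

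Suppose the probability exceeds $\kappa$. Then there is a zero $\psi_0$ of $\cos2^r\psi$ such that $|\psi-\psi_0|\le C2^{-r}s$ on a set of measure at least $c\kappa$. Put $\epsilon=2^{-r}s\sin\psi_0$. As $\sin\psi_0\ge2^{-r}$, we have $\epsilon\ge a$, and $|g-\cos\psi_0|\le C\epsilon$ on that set.

The Remez inequality for degree five gives $|g-\cos\psi_0|\le C\kappa^{-5}\epsilon$ on all of $I$. By Eq. (5), $|x_i^n|\le C\kappa^{-5}s\le a^{0.56}$ on $I$, so $n$ is flat. ∎

## VII. Escape from the critical point

After a flat time the curve at site $i$ has collapsed, and only the neighbours can spread it out again. The next lemma shows that their contributions cannot cancel.

**Lemma 6.** *Let $\gamma_0>0$ and $\gamma_1,\gamma_2\ge0$. Let $Y_1,Y_2:\mathbb R\to[-1,1]$ be analytic with $|Y_j'|\le\sigma\sqrt{1-Y_j^2}$, where $\sigma<1$. Then*
$$\Omega(v)=\gamma_0w(\cos v)+\gamma_1w(Y_1(v))+\gamma_2w(Y_2(v))$$
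*is not constant on any interval.*

*Proof.* Suppose it is. Discard terms with $\gamma_j=0$ or with constant $Y_j$. On a smaller interval, $Y_j=\cos\theta_j$ with $\theta_j$ analytic and $0<\theta_j'\le\sigma$. Take a smooth function $\varphi$ supported there with $\int\varphi=1$. Then
$$4^r\int\varphi(v)\,e^{-\mathrm i2^rv}\,\Omega(v)\,dv\to0\qquad(r\to\infty).$$
Insert $w(\cos\theta)=\frac43-\sum_{q\ge0}4^{-q}\cos2^q\theta$. The first term of $\Omega$ contributes $-\gamma_0/2+o(1)$.

In the other terms, the phases $2^rv\pm2^q\theta_j$ with $q\le r$ have derivative at least $(1-\sigma)2^r$. Three integrations by parts show that their total contribution tends to zero. The term $q=r+d$ is bounded by $C4^{-d}$. By the Riemann–Lebesgue lemma it tends to zero unless $2^d\theta_j-v$ is constant.

Call $j$ resonant if $\theta_j=2^{-d_j}v+\alpha_j$ for an integer $d_j\ge1$, and in that case put $z_j=\exp(\mathrm i2^{d_j}\alpha_j)$. Dominated convergence gives
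$$\gamma_0+\sum_{j\ \mathrm{resonant}}\gamma_j4^{-d_j}z_j^{2^r}\to0 .\tag{12}$$
No sequence $z^{2^r}$ converges to a negative number, because any limit equals its own square. So Eq. (12) forces both indices to be resonant, with $z_1\ne z_2$.

After rescaling $v$, the derivative $\Omega'$ is then an absolutely convergent lacunary Fourier series that vanishes on an interval. By Zygmund's theorem [15], all coefficients of such a series vanish. At the lowest frequency this requires $d_1=d_2$ and $\alpha_2-\alpha_1\equiv\pi \pmod{2\pi}$. Hence $z_1=z_2$, a contradiction. ∎

**Lemma 7.** *If $n$ is flat, then, given $\mathcal F_n$, with probability at least $c$ no time in $(n,n+1/\kappa]$ is flat.*

*Proof.* Translate $I$ to $[0,2\pi]$. Primes denote derivatives in $t=2^n\vartheta$. The fifth derivative of $x_i^n$ is bounded by 1, so the Landau–Kolmogorov interpolation inequality gives $|(x_i^n)'|\le Ca^{0.56\cdot4/5}$ on $I$. Therefore $(x_i^n)^2$ and its derivative are both $o(a)$.

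Choose $r_0$ with $a4^{r_0}\asymp\kappa^2$. In Eq. (7) we have $0\le\varepsilon_r\le Ca4^r$ and $|\eta_r'|\le2^r$. Iterating that equation and its derivative gives
$$\varepsilon_{r_0}\ge ca4^{r_0}(1+\cos2t),\qquad\varepsilon_{r_0}'=a4^{r_0-1}\big(\Omega_a'+o(1)\big),\qquad\Omega_a=\eta_1-\sum_{r=2}^{r_0}4^{1-r}\eta_r .$$

We claim that, for a uniform $c>0$, there is an interval $I'\subset I$ of length $c$ on which $|\Omega_a'|\ge c$ and $1+\cos2t\ge c$. If not, take counterexamples with $a\to0$ and $c\to0$. By Lemma 4(a) and Montel's theorem, along a subsequence each $x_j^n$ converges locally uniformly to an entire function $X_j$. Then $\Omega_a$ converges in $C^1$ to
$$\sum_j\Gamma_{ij}\,w(-T(X_j))-\tfrac43 .$$
With $v=2t+\pi$ we have $-T(X_*)=\cos v$. The other free sites give constants. There are at most two coupled neighbours, and by Lemma 4(a) they satisfy the hypothesis of Lemma 6. So the limit is not constant, which contradicts the choice of counterexamples.

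On $I'$ the angle $\Theta_{r_0}=\arccos x_i^{n+r_0}$ thus satisfies $\Theta_{r_0}\asymp|\Theta_{r_0}'|\asymp\sqrt a\,2^{r_0}\asymp\kappa$.

We continue this angle with a smoothed dynamics. For $|\sin\Theta|\ge\kappa^2/2$ and $|\eta|\le1$, the equation $\cos(\Theta+p)=(1-a)\cos\Theta+a\eta$ has a small solution $p(\Theta,\eta)$. Multiply it by a smooth cutoff that vanishes for $|\sin\Theta|\le\kappa^2/2$ and equals 1 for $|\sin\Theta|\ge\kappa^2$. The resulting function $p$ and its first derivatives are $O(a\kappa^{-4})$. Define
$$\Theta_{r+1}=2\Theta_r+p(2\Theta_r,\eta_{r+1}).$$
Then $x_i^{n+r}=\cos\Theta_r$ as long as $|\sin2\Theta_q|\ge\kappa^2$ for $r_0\le q<r$.

In each step, $2^{-r}\Theta_r$ and $2^{-r}\Theta_r'$ change by $O(a\kappa^{-4})$. Since $a\kappa^{-5}=o(\sqrt a)$, we have
$$\Theta_r\asymp|\Theta_r'|\asymp\sqrt a\,2^r\quad\text{on }I',\qquad r_0\le r\le1/\kappa .$$
The set $\{t\in I':|\sin2\Theta_r|<\kappa^2\}$ is empty while $\sqrt a\,2^r$ is below a small constant. Afterwards it has measure $O(\kappa^2)$, because $\Theta_r$ is monotone with bounded distortion. Removing all these sets costs measure $O(\kappa)$. On the rest of $I'$ we have $|x_i^{n+r}|\ge\kappa^2/2>a^{0.56}$ for $1\le r\le1/\kappa$. ∎

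A *box distribution* is a law of $x^0=(\cos\vartheta_j)_j$ with the angles uniform on a product of dyadic subintervals of $[0,2\pi)$. Convex combinations of box distributions are dense in $L^1$ among probability densities.

**Lemma 8.** *For every $p\ge1$ there is $q$ with the following property for small $a$. For every box distribution there is $n_1$ such that, for all $n\ge n_1$ and $N\ge\ell^q$,*
$$\mathbb P\Big(\sum_{k=n}^{n+N-1}D(x^k)>N\ell^{-p}\Big)\le\exp(-N^{1/10}).$$

*Proof.* Take $n_1$ larger than $\ell$ and than the dyadic generation of the box, so that the conditional estimates above apply. It suffices to treat $d_k=\ln^+(4s/|x_i^k|)$ for each site $i$, with threshold $N\ell^{-p-1}$, and to add the resulting bounds.

Let $i$ be coupled. Apply Lemma 7 at the successive flat times, which are stopping times. It shows that the number of flat times in a window of length $1/\kappa$ has conditional mean at most $C$. By Lemma 5, a block of $b$ consecutive times then contains on average at most $C(1+b\kappa)$ times with $d_k>0$. By Lemma 4(b), $\mathbb E[(d_k-\ell^4)^+\mid\mathcal F_k]\le a$. Hence
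$$\mathbb E\Big[\sum_{k=k_0}^{k_0+b-1}d_k\;\Big|\;\mathcal F_{k_0}\Big]\le C\ell^4(1+b\kappa).\tag{13}$$
For a free site $i$ we take $*=i$. Then Eq. (13) and the bound of Lemma 4(b) are immediate.

Put $b=\lceil N^{1/4}\rceil$ and $H=N^{1/8}$. Some $d_k$ in the window exceeds $H$ with probability at most $CN\ell^2e^{-cH/\ell^2}$. Cover the window by blocks of length $b$. Let $S_j$ be the sum of $\min(d_k,H)$ over block $j$, and let $\mathcal G_j$ be the $\sigma$-algebra $\mathcal F_k$ at the start of that block.

The truncated depth is Lipschitz in $x_i^k$ with constant $e^H/(4s)$. On an atom of $\mathcal G_{j+2}$, each $x_i^k$ of block $j$ varies by at most $2\pi2^{-b}$. So $S_j$ differs from $\mathbb E[S_j|\mathcal G_{j+2}]$ by at most $1/N$.

The variables $\mathbb E[S_j|\mathcal G_{j+2}]-\mathbb E[S_j|\mathcal G_j]$ are bounded by $bH$. They are martingale differences along even $j$ and along odd $j$. For large $q$, Eq. (13) gives $\sum_j\mathbb E[S_j|\mathcal G_j]\le CN\ell^{-p-2}$. Azuma's inequality then gives
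$$\mathbb P\Big(\sum_jS_j>N\ell^{-p-1}\Big)\le2\exp\big(-cN^{1/2}\ell^{-2p-2}\big).$$
For large $q$, the sum of both error probabilities over all sites is at most $\exp(-N^{1/10})$. ∎

## VIII. Infinite times

We now prove the Theorem. Let $x^0$ have a probability density $\rho\in\mathcal L$. "Large $n$" may depend on $\rho$ and $a$, but the constants do not.

*Step 1: accumulated contraction.* Define
$$Z_n=\sum_{k=0}^n\lambda^{n-k}\exp\Big(2\sum_{r=k}^{n-1}D(x^r)\Big).$$
Take $q$ from Lemma 8 with $p=1$, and put $N_0=\lceil\ell^q\rceil$. Enlarge $q$ so that $\sum_{N\ge N_0}\exp(-N^{1/10})\le a$.

For a box distribution, outside an event of probability $a$, we have $\sum_{r=n-N}^{n-1}D(x^r)\le N/\ell$ for all $N_0\le N\le n-n_1$. The terms of $Z_n$ with $k\ge n_1$ then sum to at most $Ce^{2N_0/\ell}$. The other terms are bounded by $(\lambda e^{2/\ell})^n$ times an almost surely finite variable that does not depend on $n$. Therefore
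$$\limsup_{n\to\infty}\mathbb P(Z_n>e^{N_0})\le a.\tag{14}$$
By approximation in $L^1$, Eq. (14) holds for every initial density.

*Step 2: a crude bound on the density.* Let $\zeta$ be the piecewise linear function equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put
$$\rho_n^*=P^n\big(\zeta(e^{-N_0}Z_n)\,\rho\big).$$
The cutoff vanishes near the critical set of $F^n$, so $\rho_n^*\in\mathcal L$.

Pull back a unit vector at $x^n$ along the orbit to vectors $v^k$ at $x^k$. Lemma 1 and the bound $1/|x_j|\le e^{D(x)}/(4s)$ give
$$\|v^0\|_{x^0}\le\lambda^{n/2}Z_n^{1/2},\qquad\sum_{k<n}\sum_j\frac{|v_j^k|}{|x_j^k|}\le\frac{CZ_n}s .$$
The double sum bounds the derivatives of $\ln|\det DF^n|$ and of $\frac12\ln Z_n$ along $v^0$. Differentiating each inverse branch as in Eq. (8) therefore gives $\|\rho_n^*\|\le Ce^{N_0}/s$ for large $n$. With $N_1=\lceil\ell^{q+1}\rceil$, Lemma 2(b) improves this to
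$$\|K^{N_1}\rho_n^*\|\le C.\tag{15}$$

*Step 3: close approaches are rare.* Call a time $k$ *close* if $\min_j|x_j^k|\le2s$. At such a time $D(x^k)\ge\ln2$.

The density $K^{N_1}\rho_n^*$ is at most $P^{n+N_1}\rho$. It contains all the mass of the orbits that have $Z_n\le e^{N_0}$ and no close time in $[n,n+N_1)$. By Eqs. (14), (15) and Lemma 2(a), for large $k$,
$$\mathbb P(k\text{ is close and the preceding }N_1\text{ times are not})\le Cs.\tag{16}$$

Apply Lemma 8 with $p=q+2$ to a window of length $N_2=\lceil\ell^{q'}\rceil$, where $q'$ is a large constant, and approximate $\rho$ by box distributions. For large $n$, outside an event of probability $a$, the window $[n-N_2,n)$ contains at most $N_2\ell^{-q-2}/\ln2$ close times. It then contains $N_1$ consecutive times none of which is close.

If $n$ is close, the first close time after such a gap is of the kind described in Eq. (16). Summing over its possible positions gives
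$$\mathbb P(n\text{ is close})\le a+C(N_2+1)s\le\ell^Cs .$$
It follows that $K^{N_1}\rho_n^*$ misses mass at most $\ell^Cs$, with a larger $C$. By Eq. (15), for all large $n$ the density $P^n\rho$ lies within $\ell^Cs$ in $L^1$ of a probability density in $\mathcal L$ of norm at most $C$.

*Step 4: comparison with the first iterations.* Let $\hat\rho_0$ be the normalization of $\rho_0\prod_j\xi\big(\sqrt{1-x_j^2}\big)$. Then $\|\hat\rho_0-\rho_0\|_1\le Cs$. Since $\beta>\frac12$, we also have $\|\hat\rho_0\|\le C(1+\delta^\beta/s)\le C$.

Apply Lemma 2(c), for $3M$ steps, to the difference between $\hat\rho_0$ and the density found in Step 3. As $\frac23\log_2\frac95>0.565$ and $\beta>0.57$,
$$\limsup_{n\to\infty}\|P^n\rho-P^{3M}\rho_0\|_1\le C(5/9)^{3M}+\ell^Cs\le a^{0.56}.\tag{17}$$
By approximation, Eq. (17) holds for every probability density $\rho$.

*Step 5: conclusion.* For $g\in L^1$ with $\int g=0$, let $\Lambda(g)=\lim_n\|P^ng\|_1$. Applying Eq. (17) to the positive and negative parts gives $\Lambda(g)\le a^{0.56}\|g\|_1$. The same inequality for $P^ng$, with $n\to\infty$, gives $\Lambda(g)\le a^{0.56}\Lambda(g)$. So $\Lambda(g)=0$.

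Let $\nu$ be a weak limit point of the Cesàro means of $P^n\rho_0$. It is invariant, and by Eq. (17) its absolutely continuous part $\nu_{\rm ac}$ is nonzero. The image of $\nu_{\rm ac}$ under $F$ is absolutely continuous and at most $\nu$. It is therefore at most $\nu_{\rm ac}$, and equal to it because the masses agree. Normalizing $\nu_{\rm ac}$ gives an invariant density $\rho_a$. Since $\Lambda(\rho-\rho_a)=0$ for every probability density $\rho$, statement (i) follows.

In particular $\rho_a$ is ergodic. The set of points whose orbits are equidistributed according to $\rho_a$ is completely invariant and has $\rho_a$-mass one. By (i) it has mass one for every density.

Lemma 8 and the Borel–Cantelli lemma give $\limsup_N\frac1N\sum_{k<N}D(x^k)\le1/\ell$ almost everywhere. By Lemma 1, every tangent vector then grows at a rate of at least $\ln(1/\lambda)-1/\ell>\frac12$. This proves (ii).

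Finally, Eq. (17) gives $\|\rho_a-P^{3M}\rho_0\|_1\le a^{0.56}$. Together with Lemma 3 this proves (iii). ∎

## IX. Open and closed strings

The fine structure (4) depends on the lattice only through the law of $W_i$. Let $w_1,\dots,w_4$ be independent copies of $w(y_j)$. For $0\le\gamma<1$, let $f_\gamma$ be the function (4) belonging to
$$W=(1-\gamma)\frac{w_1+w_2}2+\gamma\,\frac{w_3+w_4}2 .$$

**Corollary.** *For all sufficiently small $a$ and almost every initial condition, the infinite-time self energy satisfies the following, with errors $O(a^{11/20})$.*

*(a) At each inner site of the open strings of lengths 3 and 4 it equals $\sqrt a\,f_0(\ln a)$.*

*(b) At each ring site of a driven closed string of length $L\ge3$ it equals $\sqrt a\,f_\gamma(\ln a)$. The function $f_\gamma$ does not depend on $L$, and $f_\gamma\to f_0$ uniformly as $\gamma\to0$.*

*(c) For $L=2$ the scaling law holds with a function different from $f_\gamma$. The difference persists as $\gamma\to0$.*

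*Proof.* The formulas in (a) and (b) are instances of the Theorem. For $a$ in one period, the series in Eq. (2) converges uniformly in $W\in[0,8/3]$. This gives the limit $\gamma\to0$.

For (c), the identity $\int_0^\infty J_1(z)\,dz/z=1$ shows that the mean of $f_i$ over one period is
$$-\frac{\mathbb E\sqrt{2W_i}}{6\ln2}.$$
For $L=2$, the average $(w_1+w_2)/2$ in $W$ is replaced by $w_1$. By strict concavity this strictly lowers $\mathbb E\sqrt{2W}$, for every $0\le\gamma<1$. ∎

The mean is negative, so the $\sqrt a$ term does not vanish identically.

The function $f_0$ is also the fine structure of the undriven closed string at finite times. Indeed, by Lemma 2(a) and (b), $P^n\rho_0$ stays within $C(n+1)s$ of a probability density of bounded norm. Step 4 and Lemma 3 then apply to a closed string of any fixed length $L\ge3$ started from $\rho_0$. They give $\mathbb E\,V(x_i^n)=\sqrt a\,f_0(\ln a)+O(a^{11/20})$ for $3M\le n\le a^{-1/100}$.

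## X. Conclusions

For driven lattices of Chebyshev maps, every sufficiently small coupling leads to a single chaotic equilibrium that attracts all densities. Its self energy has the explicit fine structure (4). This proves the observations of Refs. [5,6] on the open strings of lengths 3 and 4. It also establishes the minimal closed length $L=3$ at infinite time, under a deterministic drive of arbitrarily small relative strength.

The threshold $a_0$ depends on $\Gamma$ and is not explicit, because Lemma 7 uses compactness. We therefore make no claim about the particular couplings used in the numerical work. Infinite time averages remain open for undriven closed strings, for strings with fixed ends, and for open strings of length at least five. In each of these cases some coupled site has no free neighbour.
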